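\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\KK{\mathbb{K}}
\def\cR{\mathcal{R}}
\def\CFK{\mathcal{CFK}}
\def\id{\mathrm{id}}
\def\sw{\mathrm{sw}}
\def\tw{\mathrm{tw}}
\def\gr{\mathrm{gr}}

\begin{document}
\title{On knot concordance, distortion, and the Upsilon-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give lower bounds for the distortion of a knot, and for the tree-width of
its diagrams, that depend only on its smooth concordance class. A knot that
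`contains a full twist' on $n$ strands has distortion at least $n/100$.
Hence Gromov's question whether all knots have uniformly bounded distortion
has a negative answer even up to concordance, and a bound like Pardon's holds
for every knot concordant to a torus knot, an algebraic knot, or a Lorenz
knot. We also show that the concordance group is not generated by knots of
bounded distortion, by knots of bounded tree-width, or by arborescent knots.
The obstruction comes from the first singularity of the Upsilon-invariant,
which Feller and Krcatovich used to bound the braid index.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{distortion} of an embedded closed polygon $\gamma\subset\R^3$ is
\[
\delta(\gamma)=\sup_{x\neq y\in\gamma}\frac{d_\gamma(x,y)}{|x-y|},
\]
where $d_\gamma$ is the distance measured along $\gamma$. The distortion
$\delta(K)$ of a knot $K$ is the infimum of $\delta(\gamma)$ over the polygons
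that represent $K$.\footnote{Lower bounds for $\delta(K)$ also apply to smooth
representatives, as one sees by inscribing polygons. Pardon allows arbitrary
rectifiable representatives, which we do not treat.}
Gromov asked whether every knot has distortion less than $100$~\cite{Gro83}.
Pardon showed that this is not so: the torus knot $T_{p,q}$ has distortion at
least $\min(p,q)/160$~\cite{Par11}. A combinatorial relative of distortion is
the \emph{tree-width} $\tw(K)$, the least tree-width of the $4$-valent graph
underlying a diagram of $K$. Answering a question of Burton and of Makowsky
and Mari\~no, de Mesmay, Purcell, Schleimer, and Sedgwick proved that it is
unbounded as well~\cite{dMPSS19}. Lower bounds for $\delta$ and $\tw$ are hard
to come by, since both stay bounded on families of knots whose crossing
number, genus, and bridge index tend to infinity.

In this article we settle the four-dimensional version of both problems:
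\emph{is every knot concordant to a knot of uniformly bounded distortion, or
of uniformly bounded tree-width?} The answer is no, and knots of either kind
do not even generate the concordance group.

We fix some notation. Knots are oriented, and cobordisms and concordances are
smooth. We write $-K$ for the reversed mirror image of $K$, and $\mathcal C$
for the concordance group. The \emph{cobordism distance} $d(K,L)$ is the least
genus of a connected cobordism from $K$ to $L$ in $S^3\times[0,1]$. Ozsv\'ath
and Szab\'o's concordance invariant $\tau$ satisfies
$|\tau(K)-\tau(L)|\leq d(K,L)$~\cite{OS03}. The following is a variant, with
$\tau$ in place of the slice genus, of a notion introduced by Feller and
Krcatovich~\cite[Definition~3.1]{FK17}.

\begin{definition}\label{def:twist}
Let $n\geq2$. A knot $K$ \emph{contains a full twist on $n$ strands} if
\[d(K,T_{n,n+1})=\tau(K)-\tau(T_{n,n+1}).\]
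\end{definition}

This property depends only on the concordance class of $K$.

\begin{theorem}\label{thm:main}
If a knot $K$ contains a full twist on $n$ strands, then
\[\delta(K)\geq\frac{n}{100}\quad\text{and}\quad\tw(K)\geq\frac{n-4}{6}.\]
\end{theorem}

Theorem~\ref{thm:main} has consequences for individual knots and for the
concordance group. For the former, let $a_1,\dots,a_{n-1}$ be the standard
generators of the braid group on $n$ strands, and let
$\Delta^2=(a_1\cdots a_{n-1})^n$.

\begin{corollary}\label{cor:braids}
Let $L$ be a knot that is the closure of an $n$-braid $\Delta^2\alpha$ with
$\alpha$ positive, or of an $n$-braid $\Delta^2a_1\cdots a_{n-1}\alpha$ with
$\alpha$ quasi-positive. Then every knot $K$ concordant to $L$ satisfies
$\delta(K)\geq n/100$ and $\tw(K)\geq(n-4)/6$.
\end{corollary}

Corollary~\ref{cor:braids} applies to the torus knots $T_{n,q}$ with $q>n$, to
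algebraic knots of multiplicity $n$, and to Lorenz knots of trip number
$n$~\cite{BW83}. Taking $K=L=T_{n,q}$ gives a new proof of Pardon's theorem
for polygons. For algebraic knots, the bound grows exponentially with the
number of Puiseux pairs.

\begin{corollary}\label{cor:group}
Fix $M>0$. The quotient of $\mathcal C$ by the subgroup generated by all knots
with $\delta\leq M$, all knots with $\tw\leq M$, and all arborescent knots has
infinite rank. Moreover, $T_{5,6}$ is not concordant to any connected sum of
arborescent knots.
\end{corollary}

We also obtain a restriction that holds for all knots. Recall that Ozsv\'ath,
Stipsicz, and Szab\'o's concordance invariant $\Upsilon_K$ is a piecewise
linear function on $[0,2]$. If $\Delta\Upsilon_K'(t)$ denotes its change of
slope at $t$, then $\frac t2\Delta\Upsilon_K'(t)$ is an integer~\cite{OSS17}.

\begin{theorem}\label{thm:upsilon}
For every knot $K$, the integer $\frac t2\Delta\Upsilon'_K(t)$ is even whenever
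\[0<t\leq\frac{1}{50\,\delta(K)}\quad\text{or}\quad
0<t\leq\frac{1}{3\,\tw(K)+3}.\]
\end{theorem}

For $T_{n,n+1}$ this integer equals $1$ at $t=\frac2n$. For every odd
$n\geq3$ there is also a topologically slice knot for which it equals $1$ at
$t=\frac2n$~\cite[Theorem~1.20]{OSS17}. This yields the following.

\begin{corollary}
For every $M>0$ there is a topologically slice knot that is not smoothly
concordant to any knot with $\delta\leq M$ or $\tw\leq M$.\qed
\end{corollary}

The earlier lower bounds for distortion and tree-width are three-dimensional.
They use embedded surfaces~\cite{Par11,dMPSS19,LdM23}, bridge
distance~\cite{BCTT20}, or volumes of branched covers~\cite{GG12}, and these
data are not preserved by concordance. We know of no earlier lower bound for
$\delta$ or $\tw$ that holds throughout a concordance class. For other
measures of complexity such bounds do exist. Feller and Krcatovich showed that
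the braid index is unbounded in this sense~\cite{FK17}; see also~\cite{FH19}.
Juh\'asz, Miller, and Zemke did the same for the bridge index, using the
torsion order of knot Floer homology~\cite{JMZ20}, and Himeno computed that
torsion order for positive braids with a full twist~\cite{Him25}. These
results say nothing about $\delta$ or $\tw$, which can be small when the
bridge index is large.

Our strategy is that of Feller and Krcatovich. They observed that the first
singularity of $\Upsilon_{T_{n,n+1}}$, at $t=\frac2n$, is felt by every knot
with an optimal cobordism to $T_{n,n+1}$, and that it is incompatible with
having few strands. We show that it is also incompatible with being assembled,
in a tree-like way, from arbitrarily many tangles with few ends.

The proof has three steps. First, small distortion or tree-width lets one cut
a knot into trivial pieces along spheres that meet it in few points. For
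tree-width this is known~\cite{dMPSS19}, and for distortion we adapt Pardon's
subdivision of boxes. This is done in Section~\ref{sec:spheres}.

The second step, in Section~\ref{sec:phi}, is the main new ingredient. The
knot Floer complex over $\F_2[U,V]$ carries an endomorphism $\Phi$, the
derivative of the differential with respect to $U$~\cite{Sar15,Zem17}. We show
that if each sphere meets the knot in at most $2k$ points, then
$V^{3(k-1)}\Phi$ is null-homotopic. As in~\cite{JMZ20}, cutting along one
sphere costs a power of $V$, so cutting along all of them costs too much. But
$\Phi$ obeys a Leibniz rule. It is therefore a sum of contributions from the
pieces, and each contribution can be computed after at most three cuts.

Third, the singularity at $\frac2n$ is caused by two arrows, $U$ and
$V^{n-1}$, in the complex of the torus knot. These force
$V^{n-2}\Phi\not\simeq0$, and this is inherited along the cobordisms of
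Definition~\ref{def:twist}. We prove this in Section~\ref{sec:twists} and
deduce the results above. Section~\ref{sec:questions} lists some questions.

\section{Sphere decompositions}\label{sec:spheres}

Let $\mathcal P$ be a finite collection of disjoint $2$-spheres in $S^3$ that
are transverse to a knot $K$. The closures of the components of their
complement are called \emph{regions}. A region $R$ is \emph{flat} if there is
a diffeomorphism from $R$ to the complement in $\R^3\cup\{\infty\}$ of some
disjoint open round balls centered on $\R^2$, which takes $K\cap R$ into
$\R^2\cup\{\infty\}$.

\begin{definition}[compare~\cite{dMPSS19}]
The collection $\mathcal P$ is a \emph{sphere decomposition} of $K$ if every
region is flat and has at most three boundary spheres. Its \emph{width} is the
maximum of $|P\cap K|$ over $P\in\mathcal P$. We write $\sw(K)$ for the least
width of a sphere decomposition of $K$.
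\end{definition}

Note that $\sw(K)$ is even and that $\sw(-K)=\sw(K)$.

\begin{example}\label{ex:width}
A bridge sphere is a sphere decomposition by itself, so $\sw(T_{n,n+1})\leq2n$.
An arborescent knot is built from rational tangles by tangle sums and
rotations. The spheres around the tangles that occur in this process form a
sphere decomposition. Hence arborescent knots have $\sw\leq4$.
\end{example}

\begin{prop}[\cite{dMPSS19}]\label{prop:tw}
Every knot $K$ satisfies $\sw(K)\leq4\,\tw(K)+4$.\qed
\end{prop}

The averaging argument in the next proof is taken from~\cite{Par11}.

\begin{prop}\label{prop:dist}
Every knot $K$ satisfies $\sw(K)\leq36\sqrt3\,\delta(K)$.
\end{prop}

\begin{proof}
Let $\gamma$ be a polygon of distortion $\delta$ that represents $K$. Any two
points of $\gamma$ in a set of diameter $r$ are at distance at most $\delta r$
along $\gamma$. So the part of $\gamma$ in that set has length at most
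$2\delta r$.

Choose coordinates in which no edge of $\gamma$ is parallel to a coordinate
plane, and take a cube that contains $\gamma$ in its interior. We subdivide
this cube recursively. Let $Q$ be a box whose longest side has length $s$.
Then $\gamma\cap Q$ has length at most $2\sqrt3\,\delta s$. Consider the
cross-sections of $Q$ that are perpendicular to the longest side and meet it
in its middle third. By averaging, a set of positive measure of them meet
$\gamma$ in at most $6\sqrt3\,\delta$ points. Choose one of these that
contains no vertex of $\gamma$ and whose boundary misses $\gamma$, and cut $Q$
along it into two boxes.

Each face of each box lies in a single chosen cross-section or in the boundary
of the cube. Hence the boundary of each box meets $\gamma$ in at most
$36\sqrt3\,\delta$ points. Three rounds of cuts multiply the longest side by
at most $\frac23$. After finitely many rounds, therefore, each box is so small
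that the part of $\gamma$ inside it lies in a plane. We stop there.

Move the faces of every box of the $j$th round inwards by $j\varepsilon$, and
round the corners. For small $\varepsilon$, the boundaries of the boxes of all
rounds become disjoint spheres, and their numbers of intersections with
$\gamma$ do not change. The region outside the cube misses $\gamma$. The boxes
of the last round are flat, since they are convex and $\gamma$ is planar in
each of them.

Any other region is a regular neighborhood of three discs with common
boundary, namely the two halves of the boundary of a box and the chosen
cross-section. The polygon meets this region in short arcs normal to the
discs. Identify the three discs with a round sphere together with its
equatorial disc. After a diffeomorphism of each disc that fixes its boundary,
all intersection points lie in one plane through the two poles. The normal
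arcs then lie in this plane too, so the region is flat.
\end{proof}

We now put sphere decompositions in the form needed in
Section~\ref{sec:phi}. An \emph{arc system} on a sphere $P$ is a collection of
disjoint arcs in $P$ that join the points of $P\cap K$ in pairs, such that $K$
crosses $P$ in opposite directions at the two ends of each arc. If each sphere
of a collection carries an arc system, then every region $R$ determines an
oriented link $L_R\subset S^3$. It is the union of $K\cap R$ with the arc
systems on $\partial R$.

\begin{lemma}\label{lem:unlinks}
Suppose that $\sw(K)\leq2k$. Then there is a finite collection $\mathcal Q$ of
disjoint spheres transverse to $K$, each with an arc system, such that
\begin{itemize}
\item $2\leq|P\cap K|\leq2k$ for all $P\in\mathcal Q$;
\item every region $R$ has at most three boundary spheres, and $L_R$ is an
unlink.
\end{itemize}
\end{lemma}

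\begin{proof}
Start with a sphere decomposition of width at most $2k$. A sphere that misses
$K$ bounds a ball that misses $K$. Discard all such spheres. The remaining
regions are still flat.

Let $\Gamma$ be a circle in a sphere $P$ that contains $P\cap K$. Call an arc
system \emph{adapted} to $\Gamma$ if it lies in one of the two discs bounded
by $\Gamma$. Adapted arc systems exist: join two consecutive points of
opposite sign, and repeat. In a flat region $R$, the plane $\R^2$ cuts out
such a circle on each boundary sphere. If the arc systems on $\partial R$ are
adapted to these circles, then $L_R$ can be isotoped into a $2$-sphere, so it
is an unlink.

Each sphere $P$ receives two circles $\Gamma$ and $\Gamma'$ from its two
adjacent regions. They differ by an orientation-preserving diffeomorphism of
$(P,P\cap K)$. The mapping class group of this pair is generated by the half
twists along the arcs into which $P\cap K$ divides $\Gamma$. So, up to isotopy
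fixing $P\cap K$, there are circles
$\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_r=\Gamma'$ such that $\Gamma_{i+1}$
arises from $\Gamma_i$ by a half twist along one of the arcs of $\Gamma_i$.

Replace $P$ by parallel copies $P_0,\dots,P_r$, and give $P_i$ an arc system
adapted to $\Gamma_i$. The links of the old regions are then unlinks. The link
of the region between $P_i$ and $P_{i+1}$ has a diagram with one crossing, so
it is an unlink too.
\end{proof}

\section{The endomorphism $\Phi$ for knots of small width}\label{sec:phi}

Let $\F=\Z/2$ and $\cR=\F[U,V]$. We use the bigrading $(\gr_w,\gr_z)$ in which
$U$ has degree $(-2,0)$ and $V$ has degree $(0,-2)$. The Alexander grading is
$A=\frac12(\gr_w-\gr_z)$. By a \emph{complex} we mean a finitely generated
free bigraded $\cR$-module with a differential $\partial$ of degree $(-1,-1)$.
The knot Floer complex $\CFK(K)$ is an example.

Write the differential of a complex $C$ as a matrix in a homogeneous basis,
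and let $\Phi=\Phi_C$ be the derivative of this matrix with respect to $U$.
Differentiating $\partial^2=0$ shows that $\Phi$ is a chain map.
Differentiating $F\partial=\partial F$ shows that
\begin{equation}\label{eq:natural}
F\Phi_C\simeq\Phi_{C'}F\quad\text{for every $\cR$-linear chain map }
F\colon C\to C'.
\end{equation}
In particular, the homotopy class of $\Phi$ does not depend on the basis.
Moreover,
\begin{equation}\label{eq:leibniz}
\Phi_{C\otimes C'}=\Phi_C\otimes\id+\id\otimes\Phi_{C'}.
\end{equation}

\begin{theorem}\label{thm:phi}
Let $k\geq1$. If $\sw(K)\leq2k$, then $V^{3(k-1)}\Phi$ is null-homotopic on
$\CFK(K)$.
\end{theorem}

Before the proof, we recall the facts about link Floer homology that we use,
and derive two lemmas from them.

\subsection{Link Floer complexes and cobordism maps}

A \emph{decorated link} $\LL$ is an oriented link in a disjoint union of
$3$-spheres that meets each of them, with every component divided into arcs
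that are labelled alternately $w$ and $z$. Both labels must occur on every
component. Put one basepoint in each arc. Let $C(\LL)$ be the link Floer
complex in which all $w$-basepoints are counted by $U$ and all $z$-basepoints
by $V$. If there are several $3$-spheres, $C(\LL)$ is the tensor product over
$\cR$ of their complexes. For a knot $K$ divided into two arcs, it is
$\CFK(K)$.

A \emph{decorated cobordism} is a $4$-dimensional cobordism together with a
properly embedded oriented surface, which is split by \emph{dividing arcs}
into a $w$-part and a $z$-part that extend the labels on the boundary. All our
$4$-manifolds have $H^2=0$, so we omit $\mathrm{Spin}^c$ structures.

\begin{enumerate}
\item[(a)] A decorated cobordism induces a homogeneous $\cR$-linear chain map.
Its homotopy class depends only on the diffeomorphism type relative to the
boundary. Products induce the identity, compositions induce compositions, and
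disjoint unions induce tensor products. An unknot with two arcs has complex
$\cR$. A $4$-ball containing a standard disc with one dividing arc, read in
either direction, induces the identity of $\cR$~\cite{Zem19a,Zem19b}.

\item[(b)] If $\LL$ is a decoration of an $\ell$-component link $L\subset S^3$
with $m$ arcs of each label, then the homology of $C(\LL)/(U,V)$ has dimension
$2^{m-\ell}\dim\widehat{HFL}(L)$. The number $\dim\widehat{HFL}$ is
multiplicative under connected sums~\cite{OS08}.

\item[(c)] The complex of a decorated unlink in $S^3$ is homotopy equivalent
to one with zero differential. Indeed, its reduction modulo $(U,V)$ and its
localization at $UV$ both have homology of rank $2^{m-1}$. For a
two-component unlink with $m=2$, there are two generators, and their degrees
differ by $(1,1)$~\cite{OS08,Zem19a}.

\item[(d)] Consider a cobordism in $S^3\times[0,1]$ between knots with two
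arcs each, whose $w$-part is a strip. Attaching a tube with both feet in the
$z$-part multiplies the induced map on $H_*(\CFK/U)$ by
$V$~\cite[Lemma~3.1]{JMZ20}.

\item[(e)] If a cobordism as in (d) is connected of genus $g$, then its map
has degree $(0,-2g)$. It becomes an isomorphism on homology after setting
$U=0$ and inverting $V$~\cite[Theorems~1.4 and~1.7]{Zem19b}.
\end{enumerate}

\subsection{Bands and connected sums}

The first lemma extends (d) to decorated links.

\begin{lemma}\label{lem:band}
Attach an oriented band to a decorated link $\LL$, with its ends on two
different $z$-arcs. Let $f$ and $g$ be the maps of the resulting saddle
cobordism and of its reverse, where the band belongs to the $z$-part. Then
$gf\simeq V\cdot\id$.
\end{lemma}

\begin{proof}
The composite cobordism is the product cobordism with a tube attached to its
$z$-part. Choose a $4$-ball $B$ around the tube that meets the product surface
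in two trivial discs. After an isotopy of the dividing arcs, each disc
contains one dividing arc. Then $\partial B$ contains a decorated
two-component unlink $\mathbb U$. The two discs, and the two discs joined by
the tube, define homogeneous classes $\xi_0$ and $\xi_1$ in
$H_*(C(\mathbb U))$. By (a), it suffices to show that $\xi_1=V\xi_0$.

The same local picture occurs when a trivial tube is attached to the $z$-part
of the product cobordism of an unknot with two arcs. In that situation, by (a)
and (d), the complement of $B$ gives a homogeneous map to $\cR$ that sends
$\xi_0$ to $1$ and $\xi_1$ to $V$. So $\xi_1$ and $V\xi_0$ are non-zero and
have the same degree. By (c), $H_*(C(\mathbb U))$ has dimension at most one in
each degree. Hence $\xi_1=V\xi_0$.
\end{proof}

Next, let $P$ be a sphere that meets a decorated link $\LL\subset S^3$ in
exactly two points, one in a $w$-arc and one in a $z$-arc. Attach the pair
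$(B^3,B^1)\times[0,1]$ along a collar of $(P,P\cap\LL)$, with dividing arc
$\{0\}\times[0,1]$. This gives the \emph{splitting cobordism} from $\LL$ to the
two summands $\LL_1$ and $\LL_2$, which lie in separate $3$-spheres. The
following is a form of Zemke's K\"unneth theorem~\cite{Zem19c}. We include a
proof for decorated links with any number of arcs.

\begin{lemma}\label{lem:sum}
The map $f\colon C(\LL)\to C(\LL_1)\otimes C(\LL_2)$ of the splitting
cobordism and the map $g$ of its reverse are mutually inverse homotopy
equivalences.
\end{lemma}

\begin{proof}
The cobordism that induces $fg$ is the connected sum of the product cobordisms
of $\LL_1$ and $\LL_2$, taken at points on dividing arcs. Its neck is the
product cobordism of an unknot with two arcs, which induces the identity of
$\cR$. Replace the neck by two $4$-balls with standard discs. By (a), this
does not change the induced map. The result is the disjoint union of the two
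product cobordisms, so $fg\simeq\id$.

The link $\LL$ has one component fewer, and one arc of each label fewer, than
$\LL_1$ and $\LL_2$ together. By (b), the reductions of $C(\LL)$ and
$C(\LL_1)\otimes C(\LL_2)$ modulo $(U,V)$ have homology of the same dimension.
So $f$ is a quasi-isomorphism modulo $(U,V)$. Since the complexes are finitely
generated, free, and bigraded, $f$ is a homotopy equivalence, and $g$ is its
inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phi}}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Set $N=3(k-1)$, and let $\mathcal Q$ be as in Lemma~\ref{lem:unlinks}. The
regions are the vertices of a tree $\mathcal T$ whose edges are the spheres of
$\mathcal Q$. Choose a decoration $\KK$ of $K$ in which every arc meets the
union of the spheres at most once, and every sphere meets exactly one $w$-arc.

We first explain how to \emph{cut} along a sphere $P\in\mathcal Q$. Put
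\[c(P)=\tfrac12|P\cap K|-1\leq k-1.\]
Exactly $c(P)$ arcs of the arc system on $P$ have both ends on $z$-arcs.
Perform the band moves along them, using bands perpendicular to $P$. The new
link meets $P$ in two points, one in a $w$-arc and one in a $z$-arc. Now apply
the splitting cobordism. On each side of $P$, the effect is to close up the
tangle by the arc system. The whole cobordism is a product outside a collar of
$P$. By Lemmas~\ref{lem:band} and~\ref{lem:sum}, its map followed by the map
of its reverse is homotopic to $V^{c(P)}\cdot\id$.

For $S\subset\mathcal Q$, let $C_S$ be the complex of the decorated link that
results from cutting along all spheres in $S$, and put
$c(S)=\sum_{P\in S}c(P)$. Then $C_\emptyset=C(\KK)$, and $C_S$ has one tensor
factor for each component of $\mathcal T\smallsetminus S$. For $S\subset S'$,
the cuts along $S'\smallsetminus S$ and their reverses give maps
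\[f_{S,S'}\colon C_S\to C_{S'}\quad\text{and}\quad
g_{S,S'}\colon C_{S'}\to C_S.\]
Different cuts take place in disjoint collars. So by (a), these maps do not
depend on the order of the cuts, up to homotopy. Writing
$f_S=f_{\emptyset,S}$ and $g_S=g_{\emptyset,S}$, we get
\begin{equation}\label{eq:cuts}
f_{S'}\simeq f_{S,S'}f_S,\qquad g_{S'}\simeq g_S\,g_{S,S'},\qquad
g_{S,S'}f_{S,S'}\simeq V^{c(S')-c(S)}\cdot\id.
\end{equation}

Let $\mathcal A$ be a set of regions that is a union of components of
$\mathcal T\smallsetminus S$. Let $\Phi_{S,\mathcal A}\colon C_S\to C_S$ be
the sum of the maps $\Phi$ of the tensor factors that belong to $\mathcal A$.
The map $f_{S,S'}$ is the tensor product of a map on the factors in
$\mathcal A$ and a map on the other factors. Hence~\eqref{eq:natural}
and~\eqref{eq:leibniz} give
\begin{equation}\label{eq:commute}
\Phi_{S',\mathcal A}\,f_{S,S'}\simeq f_{S,S'}\,\Phi_{S,\mathcal A}.
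\end{equation}

If $S$ has at most three elements, then $c(S)\leq N$, and we define an
endomorphism of $C(\KK)$ by
\[X(S,\mathcal A)=V^{N-c(S)}\,g_S\,\Phi_{S,\mathcal A}\,f_S.\]
If $S\subset S'$ and $S'$ also has at most three elements,
then~\eqref{eq:cuts} and~\eqref{eq:commute} yield
\begin{equation}\label{eq:indep}
\begin{aligned}
X(S',\mathcal A)
&\simeq V^{N-c(S')}\,g_S\,g_{S,S'}\,\Phi_{S',\mathcal A}\,f_{S,S'}\,f_S\\
&\simeq V^{N-c(S')}\,g_S\,g_{S,S'}\,f_{S,S'}\,\Phi_{S,\mathcal A}\,f_S
\simeq X(S,\mathcal A).
\end{aligned}
\end{equation}

Choose a root of $\mathcal T$. For a region $R$, let $\mathcal A_R$ consist of
$R$ and all its descendants. Let $S_R$ consist of the sphere between $R$ and
its parent, with $S_R=\emptyset$ for the root. Put $X_R=X(S_R,\mathcal A_R)$.
For the root, this is $V^N\Phi$.

Fix a region $R$, and let $S$ be the set of its boundary spheres. Then $S$ has
at most three elements. It contains $S_R$, and it contains $S_{R'}$ for each
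child $R'$ of $R$. By definition,
\[\Phi_{S,\mathcal A_R}=\Phi_{S,\{R\}}+\sum_{R'}\Phi_{S,\mathcal A_{R'}},\]
where the sum is over the children of $R$. The tensor factor of $C_S$ that
belongs to $R$ is the complex of a decoration of the unlink $L_R$. So
$\Phi_{S,\{R\}}\simeq0$ by (c) and~\eqref{eq:natural}.
Using~\eqref{eq:indep} twice, we find
\[X_R\simeq X(S,\mathcal A_R)\simeq\sum_{R'}X(S,\mathcal A_{R'})
\simeq\sum_{R'}X_{R'}.\]
By induction from the leaves, $X_R\simeq0$ for all $R$. Thus $V^N\Phi\simeq0$
on $C(\KK)$.

Finally, slide all but one of the endpoints of the arcs of $\KK$ into a short
segment of $K$. This exhibits $\KK$ as the connected sum of $K$, with two
arcs, and a decorated unknot. By Lemma~\ref{lem:sum} and (c), $C(\KK)$ is
homotopy equivalent to a direct sum of shifted copies of $\CFK(K)$. Hence
$V^N\Phi\simeq0$ on $\CFK(K)$, by~\eqref{eq:natural}.
\end{proof}

\section{Full twists, $\Upsilon$, and proofs of
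Theorems~\ref{thm:main} and~\ref{thm:upsilon}}\label{sec:twists}

\subsection{Knots that contain a full twist}

Let $T=T_{n,n+1}$. The complex of a torus knot is determined by its Alexander
polynomial~\cite{OS05}. For $-T$, it has a basis $x_0,\dots,x_{n-1}$ in even
$\gr_w$-degrees and $y_1,\dots,y_{n-1}$ in odd $\gr_w$-degrees, with
\begin{equation}\label{eq:stair}
\partial x_i=V^{n-i}y_i+U^{i+1}y_{i+1}\quad\text{and}\quad\partial y_i=0.
\end{equation}
Here $y_0=y_n=0$, and $x_0$ has $\gr_w=0$ and $A=\tau(-T)$. In the definition
of $\Upsilon(t)$, the variables $U$ and $V$ have weights $2-t$ and $t$. The two
arrows $U$ and $V^{n-1}$ that end at $y_1$ have equal weight exactly at
$t=\frac2n$, which is the first singularity of $\Upsilon_T$.

The next proposition is the counterpart for $\Phi$ of the way this singularity
is transported in~\cite[Proposition~3.7]{FK17}.

\begin{prop}\label{prop:twist}
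If $K$ contains a full twist on $n$ strands, then $V^{n-2}\Phi$ is not
null-homotopic on $\CFK(-K)$.
\end{prop}

\begin{proof}
For a knot $J$, write $H(J)=H_*(\CFK(J)/U)$. Modulo torsion, this is a free
$\F[V]$-module of rank one, generated in $\gr_w=0$ and $A=\tau(J)$. The map
$\Phi$ acts on $H(J)$. By~\eqref{eq:stair},
\[H(-T)=\F[V]\,x_0\oplus\bigoplus_{i=1}^{n-1}\big(\F[V]/V^{n-i}\big)\,y_i
\quad\text{and}\quad\Phi(x_0)=y_1.\]

By assumption, there is a connected cobordism from $-K$ to $-T$ of genus
$g=\tau(-T)-\tau(-K)$. Decorate it so that the $w$-part is a strip, and let
$F\colon H(-K)\to H(-T)$ be the induced map. Choose a non-torsion class
$x\in H(-K)$ with $\gr_w=0$ and $A=\tau(-K)$. By (e), the class $F(x)$ is
non-zero and has $\gr_w=0$ and $A=\tau(-K)+g=\tau(-T)$. The only such class is
$x_0$. By~\eqref{eq:natural},
\[F\big(V^{n-2}\Phi(x)\big)=V^{n-2}\Phi(x_0)=V^{n-2}y_1\neq0.\]
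So $V^{n-2}\Phi$ is non-zero on $H(-K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sw(K)\leq2k$ with $k\geq1$. Theorem~\ref{thm:phi}, applied to
$-K$, and Proposition~\ref{prop:twist} give $3(k-1)\geq n-1$. Therefore
\[\sw(K)\geq\tfrac23(n+2).\]
Proposition~\ref{prop:dist} now gives
$\delta(K)\geq(n+2)/(54\sqrt3)>n/100$, and Proposition~\ref{prop:tw} gives
$\tw(K)\geq(n-4)/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:braids}]
We may assume that $n\geq2$. Let $e$ be the exponent sum of the given braid.
The braid is quasi-positive, so $\tau(L)=\frac12(e-n+1)$~\cite{Pla04}. We
follow the proof of~\cite[Lemma~3.5]{FK17}. If the braid is $\Delta^2\alpha$,
then every generator occurs in $\alpha$, because $L$ is a knot. Delete all but
one occurrence of each generator from $\alpha$. If the braid is
$\Delta^2a_1\cdots a_{n-1}\alpha$, delete the conjugates of generators that
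make up $\alpha$.

In both cases we reach a braid with closure $T_{n,n+1}$ and exponent sum
$n^2-1$, and each deletion is a band move. This gives a cobordism of genus
$\frac12(e-n^2+1)=\tau(L)-\tau(T_{n,n+1})$. So $L$ contains a full twist on
$n$ strands, and so does every knot concordant to $L$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
For $m\geq1$, let $\mathcal C_m\subset\mathcal C$ be the subgroup generated by
the knots with $\sw\leq2m$. Each class in $\mathcal C_m$ is represented by a
connected sum $J$ of such knots. By Theorem~\ref{thm:phi},
Lemma~\ref{lem:sum}, and~\eqref{eq:leibniz}, the map $V^{3(m-1)}\Phi$ is
null-homotopic on $\CFK(-J)$. For $c\geq1$, the connected sum $cT_{n,n+1}$ of
$c$ copies of $T_{n,n+1}$ contains a full twist on $n$ strands, since $\tau$
is additive and equals the slice genus of $T_{n,n+1}$. So
Proposition~\ref{prop:twist} shows that
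\begin{equation}\label{eq:multiple}
[cT_{n,n+1}]\notin\mathcal C_m\quad\text{for all $c\neq0$ and $n>3m-2$.}
\end{equation}
With $m=2$ and Example~\ref{ex:width}, this proves the statement about
$T_{5,6}$.

By Section~\ref{sec:spheres}, the subgroup in the corollary lies in some
$\mathcal C_{n_0}$. Put $n_i=3^in_0$. For $i\geq1$, the knots
$T_{n_j,n_j+1}$ with $1\leq j<i$ lie in $\mathcal C_{n_{i-1}}$ by
Example~\ref{ex:width}. By~\eqref{eq:multiple}, no non-zero multiple of
$T_{n_i,n_i+1}$ does. Hence the knots $T_{n_i,n_i+1}$ with $i\geq1$ are
linearly independent in $\mathcal C/\mathcal C_{n_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upsilon}}

We use Livingston's description of $\Upsilon$~\cite{Liv17}. Let $C^\infty$ be
the localization of $\CFK(K)$ at $UV$. Its homology in degree $(0,0)$ is $\F$.
Fix a homogeneous basis of $\CFK(K)$. For a basis element $x$, give the term
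$U^aV^bx$ the \emph{weight} $(2-t)a+tb$. The weight of a sum is the least
weight of its terms. Then $\Upsilon_K(t)$ is the largest weight of a cycle
that represents the non-zero class of degree $(0,0)$.

\begin{prop}\label{prop:parity}
If $V^N\Phi\simeq0$ on $\CFK(K)$, then $\frac t2\Delta\Upsilon_K'(t)$ is even
for all $0<t<\frac2{N+1}$.
\end{prop}

\begin{proof}
Choose a homogeneous map $h$ with $V^N\Phi=\partial h+h\partial$. Define an
$\F$-linear endomorphism of $C^\infty$ by
\[D=U\frac{d}{dU}+UV^{-N}h,\]
where $\frac d{dU}$ differentiates the coefficients of the basis elements.
Then $D$ preserves degrees, and $D\partial+\partial D=U\Phi+U\Phi=0$. So $D$
acts on the homology in degree $(0,0)$ by a scalar $\lambda\in\F$.

Let $t\in(0,\frac2{N+1})$ be irrational, and let $\zeta$ be a cycle that
realizes $\Upsilon_K(t)$. All its terms of least weight have the same
exponents $(a,b)$. The cycle
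\[\zeta'=D\zeta+(\lambda+1)\zeta\]
represents the same class as $\zeta$. Since $(2-t)-Nt>0$, all terms of
$UV^{-N}h(\zeta)$ have larger weight than $\zeta$. The remaining part of
$\zeta'$ is obtained from $\zeta$ by rescaling its terms, and those of least
weight are multiplied by $a+\lambda+1$. If this factor were zero in $\F$, then
$\zeta'$ would have larger weight than $\zeta$, which is impossible. So
$a\equiv\lambda\pmod2$.

There are only finitely many terms of degree $(0,0)$. Hence
$\Upsilon_K(s)=2a+s(b-a)$ for $s$ near $t$. We conclude that the constant
terms $2a$ of all linear pieces of $\Upsilon_K$ over $(0,\frac2{N+1})$ are
congruent modulo $4$. At a singular point $t$, continuity shows that
$t\,\Delta\Upsilon_K'(t)$ is the difference of two such constant terms. It is
therefore divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upsilon}]
We may assume that $K$ is non-trivial, so that $\sw(K)=2k$ with $k\geq1$. By
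Theorem~\ref{thm:phi} and Proposition~\ref{prop:parity}, the integer
$\frac t2\Delta\Upsilon_K'(t)$ is even for $0<t<\frac2{3k-2}$. This range
contains all positive $t\leq\frac4{3\,\sw(K)}$. By
Propositions~\ref{prop:dist} and~\ref{prop:tw}, the number
$\frac4{3\,\sw(K)}$ is at least $\frac1{50\,\delta(K)}$ and at least
$\frac1{3\,\tw(K)+3}$.
\end{proof}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:upsilon} only controls the singularities of $\Upsilon$ modulo
$2$, because we take a derivative in characteristic $2$.

\begin{question}
Is there a constant $c>0$ such that $\Upsilon_K(t)=-t\tau(K)$ for all
non-trivial knots $K$ and all $0\leq t\leq c/\sw(K)$?
\end{question}

We do not know whether the exponent in Theorem~\ref{thm:phi} is optimal. The
knots $T_{3,4}$ and $T_{3,5}$ are arborescent, while $T_{5,6}$ is not
concordant to an arborescent knot.

\begin{question}
Is $T_{4,5}$ concordant to an arborescent knot?
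\end{question}

Our bounds for distortion pass through $\sw$. They therefore give nothing for
the knots $T_{2,q}$, which have $\sw\leq4$.

\begin{question}
Is there a constant $M$ such that every $T_{2,q}$ is concordant to a knot of
distortion at most $M$?
\end{question}

\begin{thebibliography}{dMPSS19}

\bibitem[BCTT20]{BCTT20}
R.~Blair, M.~Campisi, S.~A. Taylor, and M.~Tomova.
Distortion and the bridge distance of knots.
\emph{J. Topol.}, 13:669--682, 2020.

\bibitem[BW83]{BW83}
J.~S. Birman and R.~F. Williams.
Knotted periodic orbits in dynamical systems I: Lorenz's equations.
\emph{Topology}, 22:47--82, 1983.

\bibitem[dMPSS19]{dMPSS19}
A.~de~Mesmay, J.~Purcell, S.~Schleimer, and E.~Sedgwick.
On the tree-width of knot diagrams.
\emph{J. Comput. Geom.}, 10:164--180, 2019.

\bibitem[FH19]{FH19}
P.~Feller and D.~Hubbard.
Braids with as many full twists as strands realize the braid index.
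\emph{J. Topol.}, 12:1069--1092, 2019.

\bibitem[FK17]{FK17}
P.~Feller and D.~Krcatovich.
On cobordisms between knots, braid index, and the Upsilon-invariant.
\emph{Math. Ann.}, 369:301--329, 2017.

\bibitem[GG12]{GG12}
M.~Gromov and L.~Guth.
Generalizations of the Kolmogorov--Barzdin embedding estimates.
\emph{Duke Math. J.}, 161:2549--2603, 2012.

\bibitem[Gro83]{Gro83}
M.~Gromov.
Filling Riemannian manifolds.
\emph{J. Differential Geom.}, 18:1--147, 1983.

\bibitem[Him25]{Him25}
K.~Himeno.
The bridge index and the braid index for twist positive knots.
Preprint, 2025.

\bibitem[JMZ20]{JMZ20}
A.~Juh\'asz, M.~Miller, and I.~Zemke.
Knot cobordisms, bridge index, and torsion in Floer homology.
\emph{J. Topol.}, 13:1701--1724, 2020.

\bibitem[LdM23]{LdM23}
C.~Lunel and A.~de~Mesmay.
A structural approach to tree decompositions of knots and spatial graphs.
In \emph{39th International Symposium on Computational Geometry}, 2023.

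\bibitem[Liv17]{Liv17}
C.~Livingston.
Notes on the knot concordance invariant Upsilon.
\emph{Algebr. Geom. Topol.}, 17:111--130, 2017.

\bibitem[OS03]{OS03}
P.~Ozsv\'ath and Z.~Szab\'o.
Knot Floer homology and the four-ball genus.
\emph{Geom. Topol.}, 7:615--639, 2003.

\bibitem[OS05]{OS05}
P.~Ozsv\'ath and Z.~Szab\'o.
On knot Floer homology and lens space surgeries.
\emph{Topology}, 44:1281--1300, 2005.

\bibitem[OS08]{OS08}
P.~Ozsv\'ath and Z.~Szab\'o.
Holomorphic disks, link invariants and the multi-variable Alexander polynomial.
\emph{Algebr. Geom. Topol.}, 8:615--692, 2008.

\bibitem[OSS17]{OSS17}
P.~Ozsv\'ath, A.~I. Stipsicz, and Z.~Szab\'o.
Concordance homomorphisms from knot Floer homology.
\emph{Adv. Math.}, 315:366--426, 2017.

\bibitem[Par11]{Par11}
J.~Pardon.
On the distortion of knots on embedded surfaces.
\emph{Ann. of Math. (2)}, 174:637--646, 2011.

\bibitem[Pla04]{Pla04}
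O.~Plamenevskaya.
Bounds for the Thurston--Bennequin number from Floer homology.
\emph{Algebr. Geom. Topol.}, 4:399--406, 2004.

\bibitem[Sar15]{Sar15}
S.~Sarkar.
Moving basepoints and the induced automorphisms of link Floer homology.
\emph{Algebr. Geom. Topol.}, 15:2479--2515, 2015.

\bibitem[Zem17]{Zem17}
I.~Zemke.
Quasistabilization and basepoint moving maps in link Floer homology.
\emph{Algebr. Geom. Topol.}, 17:3461--3518, 2017.

\bibitem[Zem19a]{Zem19a}
I.~Zemke.
Link cobordisms and functoriality in link Floer homology.
\emph{J. Topol.}, 12:94--220, 2019.

\bibitem[Zem19b]{Zem19b}
I.~Zemke.
Link cobordisms and absolute gradings on link Floer homology.
\emph{Quantum Topol.}, 10:207--323, 2019.

\bibitem[Zem19c]{Zem19c}
I.~Zemke.
Connected sums and involutive knot Floer homology.
\emph{Proc. Lond. Math. Soc. (3)}, 119:214--265, 2019.

\end{thebibliography}
\end{document}
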